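# Combinatorial structure of Martin-Löf type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner described the monad on a presheaf category whose algebras are dependent sequent calculi with only structural rules, and showed that it is local right adjoint. We extend both results to Martin-Löf type theory, with dependent products and sums, identity types, inductive types, universes and arbitrary axioms such as univalence. For an arbitrary system of rules, we show that the monad is local right adjoint exactly when normal forms can be chosen uniformly in the names of the constants. We also show that the signatures of Martin-Löf type theory form a presheaf category, over which its theories are monadic. Finally, we prove that no change of base topos makes the monad cartesian.

## 1. Introduction

Martin-Löf type theory has two layers. The structural rules of weakening, projection and substitution govern type dependency. The type formers supply the mathematical content, and make possible the homotopical interpretation of [20].

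Garner [9] gave a combinatorial account of the first layer. He presented Cartmell's generalised algebraic theories [5] as the algebras for a monad on a presheaf category, and described this monad by means of decorated heaps. He showed that it is local right adjoint: a judgement of a free theory is a shape, together with a labelling of a finite presheaf determined by that shape. The same presheaves underlie the B-systems studied in [1]. To our knowledge, the monad has not been described in the presence of any type former.

Our objective is to treat the second layer, which raises two new difficulties. Whether an expression is well formed now depends on computation in its types, so it is unclear that its admissible labellings form a representable functor. Moreover, rules such as identity elimination have premises that are not given by a map of presheaves, so even monadicity is in doubt.

We resolve both difficulties for every *Martin-Löf system*. This means any selection of Π-types and Σ-types with their η-rules, the usual inductive types, homotopy pushouts, universes, and axioms. Our main result is Theorem 19. The monad on Garner's presheaf category is local right adjoint, its shapes are normal forms, and its arities are computed by unification. Its algebras are the intended ones whenever Π-types are present. That hypothesis cannot simply be dropped, but it disappears over a better base: the category of all signatures is a presheaf category, and theories are always monadic over it, with a local right adjoint monad. Garner's theorem concerns the empty system, whose shapes are his decorated heaps. For general systems our description uses normalisation in place of a closed formula.

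We also determine the limits of these results. For an *arbitrary* system of rules, the monad is local right adjoint if and only if normal forms can be chosen uniformly (Proposition 7). Equality reflection, definitional proof irrelevance and the η-rule for binary sums each destroy this property. Garner showed that his monad is not cartesian, and one might hope to repair this by changing the base. Theorem 21 shows that this is impossible over any topos, both for his theories and for every Martin-Löf system with Π-types.

Several of our tools are borrowed. The normalisation argument is the gluing method of Coquand [6], in the internal form of Bocquet, Kaposi and Sattler [3]. We give it because we need it for arbitrary signatures and selections of rules. The arities are analogous to Hindley's principal types [11]. Signatures are analogous to Street's computads [18], and the passage from familial functors to presheaf categories of computads is due to Carboni and Johnstone [4]; see also [7, 10]. The closest result of this kind is that of Markakis [17], for algebraic structures freely generated by operations. Signatures without type formers are studied in [2, 15]. Our proof of monadicity with Π-types adapts the local universes of Lumsdaine and Warren [16].

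The paper is arranged as follows. Section 2 fixes the syntax. Section 3 proves the general criterion, and Section 4 verifies it for Martin-Löf systems. Section 5 describes the monad. Section 6 treats signatures and concludes with the main theorem. Section 7 contains the negative results. We work in ZFC with Grothendieck universes.

## 2. Syntax of type theories

### 2.1. Rules and signatures

We write $\widehat{\mathcal K}$ for the category of presheaves on $\mathcal K$, and $y$ for the Yoneda embedding. We identify generalised algebraic theories (GATs) with contextual categories with families [5, 8], so that judgements are always taken modulo derivable equality.

Let $\mathcal H$ be the free category on the arrows $n\to n+1$ and $n\to n_t$, for $n\ge1$. We call its objects *sorts*. A GAT $\mathbb T$ has an underlying presheaf $V\mathbb T$, whose elements of sorts $n$ and $n_t$ are its type and term judgements in contexts of length $n-1$. The *boundary* of a judgement of sort $h$ has sort $\partial h$, where $\partial n=n-1$ and $\partial n_t=n$. By convention, $V\mathbb T(0)$ is a singleton and $y0=\emptyset$. We use the following result of [9, §3.2]:

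> **(G)** The functor $V\colon\mathbf{GAT}\to\widehat{\mathcal H}$ is monadic.

The next definition is a version of the general type theories of Uemura [19].

**Definition 1.** A *system* is a well-ordered sequence of rules. It determines a category $\mathbf{Th}$ of *theories*, which are GATs with further structure, and strict morphisms. Given $\mathbf{Th}$ for the rules so far, we define the following.

(a) A *signature* $\Sigma$ is a well-ordered set of *generators*. Each generator $g$ has a sort $h$ and a boundary $\partial g$, which is a judgement of sort $\partial h$ in the theory freely generated by the earlier generators. We write $F\Sigma$ for the theory freely generated by all of them.

(b) An *instance* of a finite signature $P$ in a context $\Gamma$ of $\mathbb T$ is a morphism $e\colon FP\to\mathbb T/\Gamma$, where $\mathbb T/\Gamma$ is the theory of extensions of $\Gamma$. Thus $e$ is a list of types and terms $e_j$, one for each generator of $P$, in extended contexts $\Gamma.\Delta_j$.

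(c) A *rule* has a finite signature $P$ of *premises*, and is an operation or an equation. An *operation* $o$ assigns to each instance $e$ in $\Gamma$ either a type $o(e)$, or a term $o(e)$ of type $e(A)$, for a specified closed type $A$ of $FP$. It must commute with substitution in $\Gamma$. An *equation* requires every instance to identify two specified closed types, or two closed terms of the same type, of $FP$.

Theories are the models of an essentially algebraic theory, so $\mathbf{Th}$ is locally presentable and the free theories in (a) exist. The functor $V\colon\mathbf{Th}\to\widehat{\mathcal H}$ preserves limits and reflects isomorphisms.

**Definition 2.** A *relabelling* $f\colon\Sigma\to\Sigma'$ is a function on generators for which there is a morphism $Ff\colon F\Sigma\to F\Sigma'$ sending each $g$ to $fg$. It need not preserve the order. Signatures and relabellings form a category $\mathbf{Sig}$.

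A presheaf $X\in\widehat{\mathcal H}$ determines a signature whose generators are the elements of $X$, with their given boundaries. The resulting functor $X\mapsto FX$ is left adjoint to $V$. We write $T=VF$ for the induced monad. For the empty system, this is Garner's monad.

### 2.2. Martin-Löf systems

**Definition 3.** A *Martin-Löf system* consists of any selection of the following, each listed after the rules that it mentions.

(a) Π-types and Σ-types, with their β- and η-rules.

(b) The inductive types $0$, $1$, $A+B$, $\mathbb N$, $\mathrm{Id}$ and $\mathrm W$, with dependent eliminators and computation rules. We also allow homotopy pushouts as in [20]. These have two point constructors, on which the eliminator computes judgementally; the path constructor and its computation rule are postulates in the sense of (d).

(c) Universes $\mathrm U_0,\mathrm U_1,\dots$ with decodings $\mathrm{El}_i$, and any selection of *codes*. A code $\hat\tau$ in $\mathrm U_i$ for a type former $\tau$ from (a) or (b) has the premises of $\tau$, with types replaced by terms of $\mathrm U_i$. It satisfies $\mathrm{El}_i(\hat\tau(e))=\tau(\mathrm{El}_i\,e)$, where $\mathrm{El}_i\,e$ decodes those terms. We likewise allow codes in $\mathrm U_i$ for $\mathrm U_j$ and $\mathrm{El}_j(a)$ when $j<i$.

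(d) *Postulates*: arbitrary further type or term operations, with no further equations. Examples are function extensionality and univalence.

### 2.3. Expressions

**Definition 4.** *Expressions* over a signature $\Sigma$ are generated by
$$r::=x_i\mid o(r_1,\dots,r_k)\mid g(r_1,\dots,r_k)\mid(r:r'),$$
where $o$ is an operation and $g$ is a generator. In a context $\Gamma$ of $F\Sigma$, an expression may *denote* a type or term $[\![r]\!]$, as follows.

- $x_i$ denotes the $i$th variable of $\Gamma$, if there is one.
- For $o(\vec r)$, the arguments are evaluated in order. Once $e_1,\dots,e_{j-1}$ are known, the $j$th premise determines a context $\Gamma.\Delta_j$. There $r_j$ must denote a type, or a term of the type required by that premise; call it $e_j$. The denotation is $o(e)$.
- For $g(\vec r)$, the $r_j$ must denote terms forming a substitution $\sigma$ from $\Gamma$ to the context of $g$. The denotation is $g[\sigma]$.
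- For $(r:r')$, the expression $r'$ must denote a type and $r$ a term of that type. The denotation is this term.

A *judgement expression* of sort $n$ is a list of $n$ expressions that successively denote the types of a context. One of sort $n_t$ has a further entry, denoting a term of the last type. We write $E_h(\Sigma)$ for the set of judgement expressions of sort $h$, and put $J_h(\Sigma)=VF\Sigma(h)$.

Relabellings preserve denotations, so evaluation is a natural transformation $E_h\to J_h$.

**Lemma 5.** *Evaluation $E_h(\Sigma)\to J_h(\Sigma)$ is surjective.*

*Proof.* Induction on expressions shows that the denotable types and terms are closed under weakening, and then under substitution of denotable terms. So the judgements all of whose entries are denotable form a sub-GAT. It is closed under each operation, by induction on the rules, since the type of $o(e)$ is built from $e$ by earlier operations. It contains each generator, by induction along $\Sigma$. By freeness it is all of $F\Sigma$. ∎

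## 3. Uniform normal forms

An endofunctor of a presheaf category is local right adjoint just when each of its set-valued components is a coproduct of representables [9, §8.1].

Suppose that the representable presheaves on $\mathcal K$ are finite. Call a functor $\widehat{\mathcal K}\to\mathbf{Set}$ *finitely familial* if it is a coproduct of functors represented by finite presheaves. Such functors are closed under coproducts, summands and finite products. They are also closed under equalisers. Indeed, two maps $\mathrm{Hom}(Y,-)\rightrightarrows\sum_i\mathrm{Hom}(Y_i,-)$ either land in different summands, and have empty equaliser, or come from a pair $Y_i\rightrightarrows Y$, whose coequaliser represents their equaliser.

**Definition 6.** A *family of signatures* is a functor $\widehat{\mathcal K}\to\mathbf{Sig}$, with $\mathcal K$ as above, such that the generators of the signature of $X$ are naturally the elements of $X$. A system has *uniform normal forms* on a family, or on $\mathbf{Sig}$, if each $E_h\to J_h$ has a natural section $\nu$ there.

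**Proposition 7.** *For any system and any family of signatures, the following are equivalent:*

(i) *each $J_h$ is a coproduct of representables;*

(ii) *the system has uniform normal forms on the family;*

(iii) *each $J_h$ is finitely familial.*

*In particular, $T$ is local right adjoint if and only if the system has uniform normal forms on $\widehat{\mathcal H}$.*

*Proof.* Clearly (iii) implies (i). Given (i), use Lemma 5 to choose an expression for the generic element of each summand. By the Yoneda lemma these choices give a natural section, whence (ii).

Assume (ii). The functor of generators $G(X)=\sum_kX(k)$ is finitely familial. The *skeleton* of an expression is the result of erasing its generator names. The functor $R$ of all lists of expressions, well formed or not, is a coproduct of finite powers of $G$, indexed by lists of skeletons. So $R$ is finitely familial, and $\nu$ embeds each $J_h$ in it. It follows that:

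> $(\ast)$ If $K$ is finitely familial, then so is the equaliser of any pair $K\rightrightarrows J_h$.

Now let $K$ be finitely familial, let $\Gamma\colon K\to J_n$ be a natural choice of context, and let $s$ be a skeleton. Define
$$K_s(X)=\{(k,r): k\in K(X),\ r\text{ has skeleton }s,\ r\text{ denotes in }\Gamma(k)\}.$$
We claim that $K_s$ is finitely familial. We argue by induction on $s$, for all $K$ and $\Gamma$ at once. If $s$ is a variable, then $K_s$ is $K$ or is empty.

Let $s=o(s_1,\dots,s_m)$. Let $K^j$ classify an element of $K$ together with admissible choices of the first $j$ arguments, so that $K^0=K$. The context $\Gamma.\Delta_j$ is a natural function on $K^{j-1}$. Hence $(K^{j-1})_{s_j}$, formed with this context, is finitely familial by induction. It splits into two summands, according as the new expression denotes a type or a term. For a type premise, $K^j$ is the first summand. For a term premise, $K^j$ is the subfunctor of the second on which the actual and the required type judgements agree, and $(\ast)$ applies. Thus $K_s=K^m$ is finitely familial.

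The case $(r:r')$ is the same. If $s$ is headed by a generator with $m$ arguments, we argue likewise from $K^0=K\times G_m$, where $G_m$ is the summand of generators whose context has length $m$. This proves the claim.

Apply the claim successively to the entries of a list of skeletons, starting from $K=1$, and then sum over all lists. This shows that $E_h$ is finitely familial. Finally, $J_h$ is a retract of $E_h$, hence the equaliser of two endomorphisms of it. ∎

## 4. Normalisation

### 4.1. Normal expressions

Fix a Martin-Löf system. Its operations fall into five classes:

- the decodings $\mathrm{El}_i$;
- the other type operations $\tau$;
- the constructors $\kappa$, namely abstraction, pairing, the point constructors of inductive types, and the codes;
- the eliminators $\varepsilon$, whose principal argument we list last;
- the term postulates $c$.

**Definition 8.** *Normal types* $A$, *normal terms* $t$ and *neutral expressions* $n$ are generated by
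$$A::=\tau(\vec r)\mid\mathrm{El}_i(n)\mid g(\vec r),\qquad t::=\kappa(\vec r)\mid(n:A),\qquad n::=x_i\mid\varepsilon(\vec r,n)\mid c(\vec r)\mid g'(\vec r).$$
Here $\vec r$ is a list of normal types and normal terms, $g$ is a type generator, and $g'$ is a term generator. In $(n:A)$, the head of $A$ must be neither Π nor Σ.

**Proposition 9.** *For every signature $\Sigma$, each type or term of $F\Sigma$ is denoted, in its context, by exactly one normal type or normal term. Consequently, a Martin-Löf system has uniform normal forms on $\mathbf{Sig}$.*

The second assertion follows from the first, since relabellings preserve the grammar. The rest of this section proves the first.

### 4.2. The glued theory

Put $\mathbb S=F\Sigma$. Let $\mathcal R$ be the category of contexts of $\mathbb S$ and *renamings*, that is, lists of variables which form substitutions. Renamings act on expressions, preserve the grammar, and commute with evaluation.

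The assignment $\Theta\mapsto\mathbb S/\Theta$ is a theory internal to $\widehat{\mathcal R}$, whose closed types and terms at stage $\Theta$ are those of $\mathbb S$ in context $\Theta$. We work in the internal language of $\widehat{\mathcal R}$. Fix Hofmann–Streicher universes $\mathcal U_0\subset\mathcal U_1\subset\dots\subset\mathcal U_\omega$, coming from an increasing sequence of Grothendieck universes which contain $\mathbb S$ and its expressions.

A *semantic type* $\mathbf A$ over a closed type $A$ consists of:

- a $\mathcal U_\omega$-small set of *values over $a$*, for each closed term $a:A$;
- a normal type $\mathsf c\mathbf A$ denoting $A$;
- a function ${\uparrow}$ taking each neutral expression denoting $a:A$ to a value over $a$;
- a function ${\downarrow}$ taking each value over $a$ to a normal term denoting $a$.

We define an internal GAT $\mathcal G$ lying over $\mathbb S/{-}$. Its contexts are lists of its types. Each context $\boldsymbol\Gamma$ has an underlying context $\Gamma$ and a set of *points* $\boldsymbol\gamma$, each lying over a closed substitution $\gamma$ for $\Gamma$. The empty context has one point.

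A type in $\boldsymbol\Gamma$ is a type $A$ in $\Gamma$, together with a semantic type $\mathbf A(\boldsymbol\gamma)$ over $A[\gamma]$ for each point. A term of it is a term $a:A$, together with a value of $\mathbf A(\boldsymbol\gamma)$ over $a[\gamma]$ for each point. A point of $\boldsymbol\Gamma.\mathbf A$ is a point $\boldsymbol\gamma$ with a value of $\mathbf A(\boldsymbol\gamma)$. Substitution acts by precomposition.

To lift an operation $o$ to $\mathcal G$, it suffices to define it on closed instances and put $o(\mathbf e)(\boldsymbol\gamma)=o(\mathbf e[\boldsymbol\gamma])$. The result commutes with substitution. Likewise, equations need only be checked on closed instances.

A context $\boldsymbol\Delta$ at stage $\Theta$ has a *generic point* $\mathbf x_\Delta$ at stage $\Theta.\Delta$, obtained by applying ${\uparrow}$ successively to the variables of $\Delta$. For a closed instance $\mathbf e$, let ${\downarrow}\mathbf e$ be the list whose $j$th entry is $\mathsf c(\mathbf e_j(\mathbf x_{\Delta_j}))$ for a type premise, and ${\downarrow}(\mathbf e_j(\mathbf x_{\Delta_j}))$ for a term premise. This construction is natural in $\Theta$, and the expression $o({\downarrow}\mathbf e)$ denotes $o(e)$.

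We now lift the rules in order. For each type operation $\tau$ other than a decoding, we put $\mathsf c\,\tau(\mathbf e)=\tau({\downarrow}\mathbf e)$.

*Postulates.* For a normal type $A$ not headed by Π or Σ, let $\mathrm{At}(A)$ be the semantic type whose values are the neutral expressions, with $\mathsf c\,\mathrm{At}(A)=A$, ${\uparrow}n=n$ and ${\downarrow}n=(n:A)$. For postulates we put $\tau(\mathbf e)=\mathrm{At}(\tau({\downarrow}\mathbf e))$ and $c(\mathbf e)={\uparrow}c({\downarrow}\mathbf e)$.

*Π-types.* A value of $\Pi(\mathbf A,\mathbf B)$ is a term $\mathbf b$ of $\mathcal G$ of type $\mathbf B$ in context $\mathbf A$. It lies over $\lambda b$. Abstraction is the identity and application is evaluation, so β and η hold. Put ${\downarrow}\mathbf b=\lambda({\downarrow}(\mathbf A,\mathbf B,\mathbf b))$. Let ${\uparrow}n$ be the term over $[\![n]\!]\,x$ whose value at $\mathbf a$ is ${\uparrow}\mathsf{app}({\downarrow}(\mathbf A,\mathbf B,\mathbf a),n)$. It lies over $[\![n]\!]$ by η.

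*Σ-types.* A value is a pair $(\mathbf a,\mathbf b)$ with $\mathbf b$ a value of $\mathbf B(\mathbf a)$, and lies over the pair of $a$ and $b$. Pairing and the projections are the evident ones. Put
$${\downarrow}(\mathbf a,\mathbf b)=\mathsf{pair}({\downarrow}(\mathbf A,\mathbf B,\mathbf a,\mathbf b)),\qquad{\uparrow}n=\big({\uparrow}\mathsf{fst}({\downarrow}(\mathbf A,\mathbf B),n),\ {\uparrow}\mathsf{snd}({\downarrow}(\mathbf A,\mathbf B),n)\big).$$

*Inductive types.* Fix parameters $\mathbf p$. The values of the type $\mathbf I$ are generated inductively by two clauses. There is a value ${\uparrow}n$ for each neutral $n$ of that type. There is also a value $\kappa(\mathbf p,\mathbf a)$ over $\kappa(p,a)$, for each point constructor $\kappa$ and values $\mathbf a$ of its remaining arguments. For $\mathrm{Id}$, this defines a family indexed by pairs of values, with $\mathsf{refl}(\mathbf A,\mathbf a)$ at the index $(\mathbf a,\mathbf a)$. For $\mathrm W$, the recursive argument is a value of a Π-type, in which the values being defined occur strictly positively.

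Define ${\downarrow}$ by structural recursion:
$${\downarrow}{\uparrow}n=(n:\mathsf c\mathbf I),\qquad{\downarrow}\kappa(\mathbf p,\mathbf a)=\kappa({\downarrow}(\mathbf p,\mathbf a)).$$
For $\mathrm W$, the recursive call occurs under a binder. This is legitimate because, in $\widehat{\mathcal R}$, a function on the variables of a type $B$ is the same as an element at the stage extended by $B$. The eliminator is also defined by structural recursion. On constructors we use its computation rules, and we put $\varepsilon(\mathbf e,{\uparrow}n)={\uparrow}\varepsilon({\downarrow}\mathbf e,n)$.

*Universes.* A value of $\mathrm U_i$ over $a$ is a pair $(r,\mathbf A)$, where $r$ is a normal term denoting $a$ and $\mathbf A$ is a $\mathcal U_i$-small semantic type over $\mathrm{El}_i(a)$. Put
$${\downarrow}(r,\mathbf A)=r,\qquad\mathrm{El}_i(r,\mathbf A)=\mathbf A,\qquad{\uparrow}n=\big((n:\mathrm U_i),\mathrm{At}(\mathrm{El}_i(n))\big).$$
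Interpret a code by $\hat\tau(\mathbf e)=(\hat\tau({\downarrow}\mathbf e),\tau(\mathrm{El}_i\,\mathbf e))$, and the codes for $\mathrm U_j$ and $\mathrm{El}_j$ in the same way. The second component is $\mathcal U_i$-small, since the constructions above preserve smallness and $\mathcal U_j\in\mathcal U_i$ for $j<i$. The decoding equations hold by construction.

Thus $\mathcal G$ is a theory over $\mathbb S/{-}$. In every case we have arranged that
$$\begin{gathered}\mathsf c\,\tau(\mathbf e)=\tau({\downarrow}\mathbf e),\qquad\mathsf c\,\mathrm{El}_i({\uparrow}n)=\mathrm{El}_i(n),\qquad{\downarrow}\kappa(\mathbf e)=\kappa({\downarrow}\mathbf e),\\ \varepsilon(\mathbf e,{\uparrow}n)={\uparrow}\varepsilon({\downarrow}\mathbf e,n),\qquad c(\mathbf e)={\uparrow}c({\downarrow}\mathbf e).\end{gathered}\tag{4.1}$$

### 4.3. Existence and uniqueness

*Proof of Proposition 9.* The global elements of $\mathcal G$ form a theory over $\mathbb S$. We define a section $S$ of its projection by recursion along $\Sigma$, treating generators as postulates. Thus $S(g)$ sends a point $\boldsymbol\gamma$ to $\mathrm{At}(g({\downarrow}\boldsymbol\gamma))$ if $g$ is a type generator, and to ${\uparrow}g({\downarrow}\boldsymbol\gamma)$ if it is a term generator.

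For a type or term $a$ in $\Gamma$, put $\langle a\rangle=S(a)(\mathbf x_\Gamma)$. Let $\mathrm{nf}(a)$ be $\mathsf c\langle a\rangle$ or ${\downarrow}\langle a\rangle$ respectively. It is normal and denotes $a$, which proves existence.

For an instance $e$ in $\Gamma$, put $\langle e\rangle=S(e)[\mathbf x_\Gamma]$. Then $\langle o(e)\rangle=o\langle e\rangle$, since $S$ is a morphism. The generic point of $\Gamma.\Delta_j$ is the weakening of that of $\Gamma$, followed by that of $\Delta_j$. Hence
$${\downarrow}\langle e\rangle=(\mathrm{nf}(e_1),\dots,\mathrm{nf}(e_k)).\tag{4.2}$$

We prove by simultaneous induction that $\mathrm{nf}[\![r]\!]=r$ for normal $r$, and $\langle[\![n]\!]\rangle={\uparrow}n$ for neutral $n$, whenever these expressions denote. For variables this is the definition of the generic point. For an expression headed by an operation, it follows from (4.1), (4.2) and the inductive hypothesis. Generators are treated as postulates.

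The remaining case is $(n:A)$. By the restriction on the head of $A$, the semantic type $\mathbf A=\langle[\![A]\!]\rangle$ is an inductive type, a universe, or of the form $\mathrm{At}(-)$. When $A=\mathrm{El}_i(n')$, this uses the inductive hypothesis for $n'$. In each case ${\downarrow}{\uparrow}n=(n:\mathsf c\mathbf A)$, and $\mathsf c\mathbf A=A$ by induction. This completes the induction and proves uniqueness. ∎

## 5. The monad on type-and-term structures

### 5.1. Underlying endofunctor

Fix a Martin-Löf system. The terminal presheaf $1\in\widehat{\mathcal H}$ has one generator of each sort.

**Definition 10.** A *shape* of sort $h$ is a judgement expression of sort $h$ over $1$ whose entries are normal. We write $\mathrm{Sh}(h)$ for the set of these.

The *arity* $[s]$ of a shape $s$ is the following finite presheaf. Start with a sum of representables, with one copy of $yk$ for each occurrence in $s$ of the generator of sort $k$. Name each occurrence by the generic element of its copy, and evaluate the resulting expression. Whenever evaluation requires two type judgements to be equal, take their normal forms, and pass to the quotient presheaf that identifies corresponding names. The final quotient is $[s]$.

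The two normal forms at each step differ only in their names. This is because the two judgements become equal over $1$, and normal forms are uniform.

**Proposition 11.** *Naturally in $X\in\widehat{\mathcal H}$, we have*
$$TX(h)\cong\sum_{s\in\mathrm{Sh}(h)}\widehat{\mathcal H}([s],X).\tag{5.1}$$
*The boundary maps delete the last entry of $s$ and restrict along the evident map $[\partial s]\to[s]$.*

*Proof.* By Proposition 9, an element of $TX(h)$ is a normal judgement expression over $X$. Its image over $1$ is a shape $s$. Its names form a map $\ell$ to $X$ from the sum of representables in Definition 10.

Given any such $\ell$, we claim that the labelled expression passes the first $i$ equality tests just when $\ell$ factors through the $i$th quotient. Suppose that it factors through the $(i-1)$th. The judgements compared in the $i$th test are then the images of those compared over that quotient. They are equal just when their normal forms are equal, and hence just when $\ell$ identifies corresponding names. This proves the claim and (5.1). The description of boundaries is immediate. ∎

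**Example 12.** The closed type $\mathrm{Id}(A,(a:A),(b:A))$ has five occurrences of generators. Evaluation identifies the three type names with each other and with the boundaries of $a$ and $b$. So the arity is a single closed type carrying two terms.

### 5.2. Unit and multiplication

**Proposition 13.** *The unit of $T$ sends a generator $g$ to the normal form of the judgement $g(x_1,\dots,x_n)$ in its own context. The multiplication acts on a normal judgement whose names are judgements $J\in TX$ as follows. It replaces each $J(\vec r)$, from the inside out, by the last entry of $J$ with $\vec r$ substituted for its variables, and then takes the normal form.*

*Proof.* The first assertion is the definition of the unit. The multiplication is $V$ applied to the counit $FTX\to FX$. This morphism sends the generator $J$ to the judgement $J$, and preserves substitution and all operations. The second assertion follows by induction on expressions. ∎

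### 5.3. Monadicity

**Proposition 14.** *For any system containing Π-types with β and η, the functor $V\colon\mathbf{Th}\to\widehat{\mathcal H}$ is monadic.*

*Proof.* We may list the rules for Π first. By Beck's theorem, it suffices to consider a pair $\mathbb T\rightrightarrows\mathbb U$ whose image has a split coequaliser $p\colon V\mathbb U\to Z$, and to make $p$ a coequaliser in $\mathbf{Th}$. By (G), it is a coequaliser in $\mathbf{GAT}$.

Say that an operation or equation has *free inputs* if its inputs are the maps $Q\to V(-)$, for a fixed presheaf $Q$. The functor $\mathrm{Hom}(Q,-)$ preserves split coequalisers. So operations with free inputs descend uniquely to $Z$, and equations with free inputs pass from $\mathbb U$ to $Z$. Moreover, a map out of $Z$ preserves such an operation if its composite with $p$ does.

Every substitution is a composite of *elementary* ones, each of which weakens by one type or substitutes one term, at some position in the context. Specifying an elementary substitution into a given context amounts to adjoining one element to $Q$. Thus stability under elementary substitutions is expressed by equations with free inputs.

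The Π-structure can be presented by $\Pi(A,B)$, $\lambda b$, and the generic application $f\,x$ in the context $\Gamma,f:\Pi(A,B),x:A$. These operations have free inputs in each degree, as do their stability, β- and η-equations. So they descend to $Z$.

Now consider a later rule, with premises $P$, and suppose that the earlier ones have descended. A *frame* $q$ is a choice of a type judgement $W_j\vdash E_j$ for each type premise. Frames are free inputs. A *$q$-instance* in $\Gamma$ is an instance $e$ together with substitutions $\sigma_j\colon\Gamma.\Delta_j\to W_j$ such that $e_j=E_j[\sigma_j]$ for each type premise.

A $q$-instance is just a list of terms under binders. So Π-types give a context $\Theta(q)$, with one variable for each of these terms, carrying a universal $q$-instance $e(q)$. This construction commutes with morphisms of theories.

A *map of frames* $\rho\colon q'\to q$ consists of substitutions $\rho_j\colon W'_j\to W_j$ with $E'_j=E_j[\rho_j]$. It induces $\Theta(\rho)\colon\Theta(q')\to\Theta(q)$. Each instance $e$ in $\Gamma$ has the tautological frame $q_e=(\Gamma.\Delta_j\vdash e_j)$, with a classifying map $\tau_e\colon\Gamma\to\Theta(q_e)$. If $e=e(q)[\tau]$ for any other $q$ and $\tau$, then the substitutions $\sigma_j$ classified by $\tau$ give a map $\rho\colon q_e\to q$ with $\tau=\Theta(\rho)\tau_e$.

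Suppose that the rule is an operation $o$. Then $\omega(q)=o(e(q))$ has free inputs, and so descends to $Z$. In $\mathbb U$ it satisfies
$$\omega(q)[\Theta(\rho)]=\omega(q').$$
This equation passes to $Z$ when $\rho$ is elementary in one component and the identity in the others. It therefore holds in $Z$ for all $\rho$.

Define $o$ on $Z$ by $o(e(q)[\tau])=\omega(q)[\tau]$. The right side equals $\omega(q_e)[\tau_e]$, so this is well defined and stable under substitution. It is preserved by $p$, and by any map out of $Z$ that preserves $\omega$ and the earlier structure.

If the rule is an equation, it holds in $Z$ at each $e(q)$, and hence at every instance. Thus $Z$ is a theory, and $p$ is the required coequaliser. ∎

**Remark 15.** The hypothesis cannot be omitted. Take the system with one postulate $o(A,f):A$, whose premises are a type $A$ and a term $x:A\vdash f:A$. Let $\mathbb M$ be the GAT with one type in each context, whose terms in a context of length $n$ are the functions $2^n\to2$. Any function $2^2\to2$, applied pointwise, interprets $o$. Choose two which vanish on the identity and on the constant maps, but differ on the transposition.

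In $FV\mathbb M$, the normal form of a term $\Gamma,x:A\vdash f:A$ is an ascription of a variable, of some $o(A,f')$, or of some $a(\vec r)$. In the last case $\vec r$ also occurs in the normal form of $A$, and so does not involve $x$. By induction, $f$ is interpreted as the identity or as a constant function of $x$, and every $o(A,f)$ as $0$. So the two theories give the same $T$-algebra, although the identity is not a morphism between them.

## 6. Signatures

We now remove the hypothesis of Proposition 14 by changing the base. Until Theorem 19, we consider any system with uniform normal forms $\nu$ on $\mathbf{Sig}$.

### 6.1. Signatures as presheaves

**Lemma 16.** *If $f\colon\Sigma'\to\Sigma$ is an injective relabelling, then $Ff$ is injective on judgements. Its image consists of those $J$ for which every name in $\nu J$ lies in the image of $f$.*

*Proof.* We have $\nu\circ Ff=f\circ\nu$, and the right side is injective. This gives the first assertion, and one inclusion in the second. For the other, let $r$ be an expression over $\Sigma'$ such that $fr$ denotes in the image of a context $\Gamma$. Then $r$ denotes in $\Gamma$, by induction on $r$: each equality test compares two judgements of $F\Sigma'$, and $Ff$ reflects equality. Apply this to the entries of $\nu J$. ∎

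**Proposition 17.** *There is a direct category $\mathcal K$ with finite representables and an equivalence $\mathbf{Sig}\simeq\widehat{\mathcal K}$, under which generators correspond to elements. The functor $F\colon\mathbf{Sig}\to\mathbf{Th}$ has a right adjoint $U$, and $UF$ is local right adjoint.*

*Proof.* By naturality, $\nu(\partial g)$ mentions only generators earlier than $g$. So we may define the *rank* of $g$ recursively, as the least natural number exceeding the ranks of all names in $\nu(\partial g)$. The rank of an arbitrary boundary is defined in the same way. Relabellings preserve rank.

Well-order the generators of $\Sigma$ by increasing rank, and adjoin them one at a time to the empty signature. At each step, Lemma 16 shows that the next boundary comes from a unique judgement over the generators already adjoined. We obtain a bijective relabelling into $\Sigma$, which by the same lemma is invertible. So every signature is built in stages by rank, and relabellings respect the stages.

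Let $\mathbf{Sig}_n$ consist of the signatures whose generators have rank less than $n$. Let $B_n\colon\mathbf{Sig}_n\to\mathbf{Set}$ send $\Sigma$ to the set of pairs $(h,\beta)$ with $\beta\in J_{\partial h}(\Sigma)$ of rank $n$. We have shown that $\mathbf{Sig}_{n+1}$ is equivalent to the comma category $\mathbf{Set}\downarrow B_n$, and that $\mathbf{Sig}$ is the limit of the resulting tower of truncations.

Suppose inductively that $\mathbf{Sig}_n\simeq\widehat{\mathcal K_n}$ is a family of signatures, starting with $\mathcal K_0$ empty. The functor $B_n$ is a summand of $\sum_hJ_{\partial h}$. So by Proposition 7 it has the form $\sum_b\mathrm{Hom}([b],-)$, with each $[b]$ finite.

Following [4], form $\mathcal K_{n+1}$ by adjoining an object for each $b$, whose arrows from $k\in\mathcal K_n$ are the elements of $[b](k)$. A presheaf on $\mathcal K_{n+1}$ is a presheaf $X$ on $\mathcal K_n$ together with a set over $B_n(X)$. Hence $\mathbf{Sig}_{n+1}\simeq\widehat{\mathcal K_{n+1}}$. Now take $\mathcal K=\bigcup_n\mathcal K_n$.

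Define $U\mathbb T(k)=\mathbf{Th}(Fyk,\mathbb T)$. A presheaf on $\mathcal K$ is built, rank by rank, by attaching representables along their boundaries. The functor $F$ sends these attachments to pushouts, since they freely adjoin generators. It also preserves the union of the stages. Induction on rank therefore gives $\mathbf{Th}(FX,\mathbb T)\cong\mathrm{Hom}(X,U\mathbb T)$.

Finally, if $P$ is obtained from $P'$ by adjoining a generator of sort $h$, then
$$\mathbf{Th}(FP,F-)\cong\mathbf{Th}(FP',F-)\times_{J_{\partial h}}J_h.$$
By Proposition 7 and induction, this functor is finitely familial for each finite $P$. Taking $P=yk$ shows that $UF$ is local right adjoint. ∎

### 6.2. Monadicity

**Proposition 18.** *The functor $U\colon\mathbf{Th}\to\mathbf{Sig}$ is monadic.*

*Proof.* Write $\underline h$ for the signature of the presheaf $yh$. Since $V\mathbb T(h)\cong\mathbf{Sig}(\underline h,U\mathbb T)$, the functor $U$ reflects isomorphisms.

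Let $\mathbb T\rightrightarrows\mathbb U$ be a pair whose image has a split coequaliser $U\mathbb U\to Z$. For a finite signature $P$, the set $Z(P)=\mathbf{Sig}(P,Z)$ is the coequaliser of
$$\mathbf{Th}(FP,\mathbb T)\rightrightarrows\mathbf{Th}(FP,\mathbb U).$$
It is therefore functorial in all morphisms between the theories $FP$. Put $Z_0(h)=Z(\underline h)$. By (G), the presheaf $Z_0$ is a GAT and $p\colon\mathbb U\to Z_0$ is a coequaliser in $\mathbf{GAT}$.

Suppose that an initial segment of the rules has been interpreted in $Z_0$, so that $p$ preserves them. A signature for these rules is also one for the whole system.

*Claim.* For each finite signature $P$ for this segment, composition with $p$ induces a bijection $\chi$ from $Z(P)$ to the set of morphisms $FP\to Z_0$.

We use induction on the size of $P$, the empty case being trivial. Let $P$ extend $P'$ by a generator $g$ of sort $h$, with context $\Gamma$ and, if it is a term, type $A$. Extend $P'$ to $P''$ by adjoining:

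- a copy of $\underline{\partial h}$, giving a context $\underline\Gamma$ and, in the term case, a type $\underline A$ over it;
- term generators forming a substitution $c\colon\Gamma\to\underline\Gamma$;
- in the term case, a generator $\Gamma,z:\underline A[c]\vdash d:A$.

Let $Q$ extend $P''$ by a generator $\underline g$ whose boundary is this copy. Then $Q$ is a pushout of $P''$ and $\underline h$ in $\mathbf{Sig}$, so
$$Z(Q)=Z(P'')\times_{Z_0(\partial h)}Z_0(h).$$

Define $i\colon FP\to FQ$ to fix $P'$, and to send $g$ to $\underline g[c]$ in the type case and to $d[\underline g[c]/z]$ in the term case. Define $r\colon FQ\to FP$ to fix $P'$, and to send the underlined data to the originals, $c$ to the identity, and $d$ to $z$. Then $ri=1$, and $r$ restricts to $r_0\colon FP''\to FP'$.

By induction, a morphism $FP\to Z_0$ is a pair $(u,a)$, where $u\in Z(P')$ and $a\in Z_0(h)$ has the boundary prescribed by $u$. Put $\theta(u,a)=i^*(r_0^*u,a)\in Z(P)$. Naturality of $\chi$ gives $\chi\theta(u,a)=i^*r^*(u,a)=(u,a)$. Conversely, if $\chi w=(u,a)$, then $r^*w=(r_0^*u,a)$, and so $\theta\chi w=i^*r^*w=w$. This proves the claim.

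Now consider the next rule. Its instances in contexts of a given length are represented by a finite signature for the earlier rules. The same holds for instances together with a substitution into their context. By the claim, an operation descends uniquely to $Z_0$. Its stability, like any equation, holds because all inputs lift to $\mathbb U$.

By induction on the rules, $Z_0$ is a theory. Since all instances lift, $p$ is a coequaliser in $\mathbf{Th}$. The claim for the whole system, with $P=yk$, gives $UZ_0\cong Z$. Beck's theorem now applies. ∎

Combining Propositions 9, 11, 13, 14, 17 and 18, we obtain our main result.

**Theorem 19.** *For every Martin-Löf system, the following hold.*

(a) *The monad $T$ on $[\mathcal H^{\mathrm{op}},\mathbf{Set}]$ is local right adjoint. Its underlying endofunctor is given by (5.1), and its unit and multiplication by Proposition 13. If the system contains Π-types, then the category of $T$-algebras is equivalent to $\mathbf{Th}$.*

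(b) *Whether or not it contains Π-types, the category $\mathbf{Sig}$ is the category of presheaves on a direct category with finite representables. The category $\mathbf{Th}$ is monadic over it, and the induced monad is local right adjoint.*

## 7. Categorical analysis

### 7.1. Extensional rules

A local right adjoint preserves equalisers. The next result therefore shows, by Proposition 7, that three common extensions have no uniform normal forms.

**Proposition 20.** *Suppose that a system contains Π-types and one of the following, and that it has a model in sets and families giving these rules their usual meaning:*

(i) *identity types with equality reflection;*

(ii) *a type $\|A\|$ with a constructor $|{-}|\colon A\to\|A\|$, all of whose terms are judgementally equal;*

(iii) *the types $1$ and $A+B$, with the η-rule for $+$.*

*Then $T$ does not preserve equalisers.*

*Proof.* Let $X$ consist of a closed type $A$ and two terms $a,b:A$. The equaliser of the identity and the transposition of $a$ and $b$ is $X_0=\{A\}$. In the three cases, the transposition fixes the respective judgements
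$$p:\Pi_{x,y:A}\mathrm{Id}(x,y)\vdash a:A,\qquad\vdash|a|:\|A\|,\qquad p:A\to2\vdash pa\wedge pb:2.$$
Here $2=1+1$, and conjunction is commutative by the η-rule.

If $T$ preserved the equaliser, then $TX_0\to TX$ would be injective, and the relevant judgement would come from one over $X_0$ with the same boundary. In cases (i) and (ii), interpreting $A$ as the empty set rules this out. In case (iii), interpret $A$ as a two-element set. The value of the judgement then depends on those of $a$ and $b$, which is impossible for a judgement over $X_0$. ∎

### 7.2. Cartesian monads

A monad is *cartesian* if it preserves pullbacks and the naturality squares of its unit and multiplication are pullbacks. The local right adjoint monads with this property have canonical nerve theorems [21]. Garner [9, §8.2] showed that his monad is not cartesian. We show that the obstruction lies in the category of theories itself.

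We use the following adjoint lifting theorem [13]. Let $M$ and $M'$ be monads, and let a functor $\Phi$ between their categories of algebras lift a functor $\phi$. If $\phi$ has a right adjoint and the comparison $M'\phi\to\phi M$ is invertible, then $\Phi$ has a right adjoint.

**Theorem 21.** *Consider either the empty system or a Martin-Löf system containing Π-types. Then $\mathbf{Th}$ is not equivalent to the category of algebras of a cartesian monad on any topos.*

*Proof.* Suppose that $\mathbf{Th}\simeq\mathcal E^M$, with $M$ cartesian, and let $L\dashv N$ be the free–forgetful adjunction.

We first show that pullback along any free map $Lf\colon LX\to LY$ preserves colimits. The category $\mathbf{Th}/LY$ is monadic over $\mathcal E/MY$, for the monad sending $Z\to MY$ to $MZ\to M^2Y\to MY$. Pullback along $Lf$ lifts pullback along $Mf$, which has a right adjoint since $\mathcal E$ is a topos. The comparison map is
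$$M(Z\times_{MY}MX)\cong MZ\times_{M^2Y}M^2X\cong MZ\times_{MY}MX,$$
which is invertible because $M$ is cartesian. So the lifting theorem applies.

Next we construct a test theory $\mathbb D$. Take a domain $D$ with more than one element and with $D\cong D\times D\cong[D\to D]$; see [14, Part I]. In a context of length $n$, a type of $\mathbb D$ is an arbitrary function $D^n\to\{0,1\}$. A term, of any type, is a continuous function $D^n\to D$. Substitution is composition.

Interpret every type operation as the constant $0$, and let term operations ignore their type arguments. The two isomorphisms interpret the terms of Π- and Σ-types, with β and η. Point constructors are given by the encodings $\kappa(\vec a)=\lambda\vec k.\,k_\kappa\,\vec a$, and eliminators by fixed points. Codes and term postulates are constant. All the equations hold, so $\mathbb D$ is a theory.

Let $\mathbb A$ be free on a closed type $B$ and a closed term $t:B$. Let $u_0,u_1\colon\mathbb A\to\mathbb D$ send $B$ to $0$, and send $t$ to two different elements. Both land in the subtheory whose types are constantly $0$, so they agree on all type judgements.

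Put $\mathbb S=LN\mathbb A$. The counit $\epsilon\colon\mathbb S\to\mathbb A$ is a regular epimorphism. We claim that $u_0\epsilon$ and $u_1\epsilon$ differ on some closed term $t':B'$ of $\mathbb S$. They differ on some term, since $\epsilon$ is epic. If Π-types are present, we abstract its variables. For the empty system, the judgements of $\mathbb A$ other than its unique closed term $t$ form a proper subtheory. As $\epsilon$ cannot factor through this, some closed term of $\mathbb S$ maps to $t$. This proves the claim.

The first coprojection $j\colon\mathbb S\to\mathbb S+\mathbb S$ is a free map, so $j^*$ preserves pushouts. Use subscripts for the two copies of $\mathbb S$. Let $\mathbb P$ be obtained from $\mathbb S+\mathbb S$ by adjoining a type $x:B'_2\vdash C(x)$. It is the pushout of
$$F\{B,\ x:B\vdash C(x)\}\longleftarrow F\{B\}\longrightarrow\mathbb S+\mathbb S,$$
where the right-hand map sends $B$ to $B'_2$. Regard this as a pushout over $\mathbb S+\mathbb S$ by sending $C(x)$ to the weakening of $B'_1$. The closed type $C(t'_2)$ then maps to $B'_1$, and so belongs to $j^*\mathbb P$.

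For $i=0,1$, define $v_i\colon\mathbb P\to\mathbb D$ to be $u_0\epsilon$ on the first copy of $\mathbb S$ and $u_i\epsilon$ on the second. Let both send $C$ to one function $D\to\{0,1\}$ that separates $u_0\epsilon(t')$ from $u_1\epsilon(t')$.

These two morphisms agree on $F\{B,\ x:B\vdash C(x)\}$. They also agree on $j^*(\mathbb S+\mathbb S)$, which is the first copy of $\mathbb S$. Since $j^*$ preserves the pushout, they agree on $j^*\mathbb P$. But they differ on $C(t'_2)$, which is a contradiction. ∎
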